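\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Combinatorial analysis of the shape of the limit law\\ of the elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which memory parameters $p$ and first-step probabilities $q$ the limit law of the superdiffusive elephant random walk is unimodal. A description of the walk by edge-coloured recursive trees leads to a solvable differential equation, which yields a critical value $p_c$ with $5/6<p_c<0.835$. For $p\le p_c$ the law is unimodal for every $q$. For $p>p_c$ it has exactly two modes if $q$ lies in a certain open interval around $1/2$, and one mode otherwise. For the symmetric walk the limit law is log-concave if and only if $p\le p_c$. We also obtain an explicit formula for the probability that the walk never returns to the origin.
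\end{abstract}

\section{Introduction}

The elephant random walk of Sch\"utz and Trimper \cite{ST} is a nearest-neighbour walk on the integers that remembers its whole past. Its first step equals $+1$ with probability $q$. Each later step is obtained by picking an earlier step uniformly at random and repeating it with probability $p$, or reversing it otherwise. The walk is a basic model of anomalous diffusion and is closely related to P\'olya urns. For $p>3/4$ its position $S_n$, divided by $n^{2p-1}$, converges almost surely to a non-Gaussian random variable $L_q$, see \cite{BB,Bercu,CGS}.

The law of $L_q$ has been the subject of several recent studies. Gu\'erin, Laulin and Raschel \cite{GLR} showed that it has a smooth positive density. For the deterministic start $q=1$, Gu\'erin, Laulin, Raschel and Simon \cite{GLRS} found the tails of this density, proved that it is unimodal, and proved that it is log-concave in an initial range of the memory parameter. Trinas and Valle \cite{TV} then showed, again for $q=1$, that log-concavity fails when $p$ is close to $1$. For $0<q<1$ the density is a mixture of the density of $L_1$ and its mirror image. As pointed out in \cite[Section~4]{TV}, neither unimodality nor log-concavity passes automatically to such mixtures, and the analysis there is restricted to $q=1$. To our knowledge the shape of the law for a random first step has remained open, even for the symmetric walk $q=\frac12$.

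Our aim is to settle the question of unimodality for all pairs $(p,q)$, and that of log-concavity for the symmetric walk. Both are governed by the same critical value $p_c\in(\frac56,0.835)$, the unique root of an explicit equation (Theorem~\ref{thm:curvature}). Up to $p_c$ the law of $L_q$ is unimodal whatever the first step. Beyond $p_c$ it is bimodal precisely for $q$ in a non-empty open interval centred at $\frac12$, and a third mode never occurs (Theorem~\ref{thm:modes}). The law of $L_{1/2}$ is log-concave exactly for $p\le p_c$ (Theorem~\ref{thm:logconcave}). The exact range of log-concavity for $q\neq\frac12$, in particular for $q=1$, is not determined here.

The approach follows the analysis of growing series-parallel networks by Kuba and Panholzer \cite{KP}. They encode the growth process by an edge-coloured recursive tree and, to count paths, cut this tree at the edge joining the nodes $1$ and $2$. This gives a quadratic first order differential equation that can be solved explicitly. In our setting the colours act as signs, and the same cut gives a complex equation of this kind. We use its solution to compute the curvature of the density at the origin, and we show by a study of sign changes that this single number decides the global shape. Several ingredients have earlier sources. The relation between the walk and recursive trees is due to K\"ursten \cite{Kuersten}, and the fixed-point equation \eqref{eq:fixed} appears in \cite{GLR}. Closely related differential systems are integrated in \cite{CPS} for large urns and in \cite{GLRS} for the moments of $L_1$. Shape properties for $q=1$ are proved in \cite{GLRS} by induction on $n$. Our inductions are in that spirit, and rest on the variation diminishing principle \cite{Karlin} and on a concavity argument of the type used by Kurtz \cite{Kurtz}. We rederive what we need from these works.

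\section{The elephant random walk and its description via recursive trees}

\subsection{Walk model}

Let $S_n=X_1+\dots+X_n$, where $X_1=1$ with probability $q$ and $X_1=-1$ otherwise. For $n\ge1$ an index $j\in\{1,\dots,n\}$ is drawn uniformly, and $X_{n+1}$ equals $X_j$ with probability $p$ and $-X_j$ with probability $1-p$. Throughout,
\[
a:=2p-1\in(\tfrac12,1).
\]
The sequence $(S_n)$ is a Markov chain. From position $k$ at time $n$ it moves up and down with the respective probabilities
\[
\alpha_n(k):=\frac12\Big(1+\frac{ak}{n}\Big),\qquad \beta_n(k):=\frac12\Big(1-\frac{ak}{n}\Big).
\]
We use these formulas for all real $k$. They are positive for $|k|\le n$, and $\alpha_n(-k)=\beta_n(k)$. In particular, after a visit to $0$ the future of the walk is symmetric in distribution.

Unless stated otherwise the walk starts with $S_1=1$, and we write $L:=L_1$. With $\gamma_n:=\Gamma(n+a)/(\Gamma(n)\Gamma(1+a))$, the sequence $S_n/\gamma_n$ is a martingale whose $n$-th increment has variance at most $\gamma_n^{-2}=O(n^{-2a})$. Hence $S_n/n^a\to L$ almost surely and in mean square, $L$ is not constant, and
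\begin{equation}\label{eq:mean}
\EE(L)=\frac1{\Gamma(1+a)},\qquad \EE(L^2)<\infty .
\end{equation}
The convergence of the martingale in mean square is locally uniform in $a$, so the law of $L$ depends continuously on $a$. The law of $L_q$ is the mixture of the laws of $L$ and $-L$ with weights $q$ and $1-q$.

\subsection{Tree model}

Represent step $n+1$ by a node that is attached to the node $j$ which the walk remembers. Colour the new edge blue if the step is repeated and red if it is reversed. The first $n$ steps then form a uniform random recursive tree whose edges are independently blue with probability $p$. The step $X_i$ equals $X_1$ if the path from the root to $i$ has an even number of red edges, and $-X_1$ otherwise.

Now remove the edge joining $1$ and $2$. The order $I_n$ of the part containing $2$ is uniform on $\{1,\dots,n-1\}$. Given $I_n$, the two parts are, after relabelling, independent random edge-coloured recursive trees, see \cite{DF,KP}. Thus $S_n$ is distributed as $S'_{n-I_n}+\varepsilon S''_{I_n}$, where $S',S''$ are independent copies of the walk and $\varepsilon=\pm1$ records the colour of the removed edge. In the limit,
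\begin{equation}\label{eq:fixed}
L\stackrel{(d)}{=}(1-U)^aL'+\varepsilon\,U^aL'' .
\end{equation}
Here $U$ is uniform on $(0,1)$, $\PP\{\varepsilon=1\}=p$, $L'$ and $L''$ are copies of $L$, and all four variables are independent. The event $\varepsilon=-1$ corresponds to $S_2=0$.

Let $\varphi(t):=\EE(e^{itL})$ and $\Phi(v):=\varphi(v^a)$ for $v\ge0$. This substitution turns \eqref{eq:fixed} into a convolution equation on the positive half-line:
\begin{equation}\label{eq:conv}
v\,\Phi(v)=\int_0^v\Phi(v-w)\big(\Re\Phi(w)+ia\Im\Phi(w)\big)\,dw .
\end{equation}

\section{Walk with a deterministic first step}

\subsection{Regularity of the density}

In order to count modes we need the density of $L$ to be analytic. Since $p\Phi+(1-p)\overline\Phi$ has modulus at most $|\Phi|$, equation \eqref{eq:conv} gives
\begin{equation}\label{eq:abs}
v|\Phi(v)|\le(|\Phi|*|\Phi|)(v).
\end{equation}
For $\Lambda(u):=\int_0^\infty e^{-uv}|\Phi(v)|\,dv$, $u>0$, this implies $-\Lambda'\le\Lambda^2$, that is, $(1/\Lambda)'\le1$. As $L$ is not constant we have $\Lambda(1)<1$. Hence $1/\Lambda(u)\ge1/\Lambda(1)-1>0$ for $0<u\le1$, and $\Phi$ is integrable.

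Put $J_k:=\frac1{k!}\int_0^\infty v^k|\Phi(v)|\,dv$. Multiplying \eqref{eq:abs} by $v^k$ and integrating gives $(k+1)J_{k+1}\le\sum_{i=0}^kJ_iJ_{k-i}$. By induction $J_k\le J_0^{k+1}$, and therefore
\begin{equation}\label{eq:decay}
\int_0^\infty e^{\delta v}|\Phi(v)|\,dv<\infty\qquad\text{for }\delta<1/J_0 .
\end{equation}
Because $a<1$, it follows that $\int e^{T|t|}|\varphi(t)|\,dt<\infty$ for every $T$. The same holds for the characteristic function of $(1-U)^aL'-U^aL''$, whose value at $t=v^a$ is $(\Phi*\overline\Phi)(v)/v$. Fourier inversion now gives the following.

\begin{theorem}\label{thm:entire}
The law of $L$ has a density $f$, and the law of $L$ conditioned on $S_2=0$ has a density $h$. Both $f$ and $h$ are restrictions of entire functions.
\end{theorem}

\subsection{Probability of never returning to the origin}

We pass to the Laplace transform
\[
\chi(u):=\int_0^\infty e^{-uv}\Phi(v)\,dv=A(u)+iB(u),\qquad u\ge0,
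\]
with $A,B$ real. It is smooth on $[0,\infty)$ by \eqref{eq:decay}. From \eqref{eq:conv} we obtain the differential equation
\begin{equation}\label{eq:ode}
-\chi'=\chi\cdot(A+iaB),\qquad\text{i.e.,}\qquad -A'=A^2-aB^2,\quad -B'=(1+a)AB .
\end{equation}
By \eqref{eq:mean} we have $\Phi(v)=1+iv^a/\Gamma(1+a)+O(v^{2a})$. So the boundary condition is
\begin{equation}\label{eq:boundary}
\chi(u)=u^{-1}+iu^{-1-a}+O(u^{-1-2a}),\qquad u\to\infty .
\end{equation}

Read as a homogeneous linear equation for $\chi$, \eqref{eq:ode} shows that $\chi$ has no zero. We may thus write $\chi=e^{i\theta}/\sigma$ with $\sigma>0$ and $\theta(u)\to0$ as $u\to\infty$. Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:polar}
\sigma'=\cos\theta,\qquad\theta'=-\frac{a\sin\theta}{\sigma}=-aB ,
\end{equation}
and consequently $\sigma^a\sin\theta$ is constant. By \eqref{eq:boundary} we have $\theta\sim u^{-a}$ and $\sigma=u+O(u^{1-2a})$. Hence $\sigma^a\sin\theta=1$, and $\sigma-u\to0$ because $a>\frac12$.

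Set $s:=\sin^2\theta=\sigma^{-2a}$ and $b_k:=\binom{2k}{k}4^{-k}$. On any half-line $(u_1,\infty)$ on which $\theta<\pi/2$ we have $du/d\sigma=(1-\sigma^{-2a})^{-1/2}=\sum_{k\ge0}b_k\sigma^{-2ak}$. Integration, with $\sigma-u\to0$, gives
\begin{equation}\label{eq:solution}
u=s^{-1/(2a)}\big(1-G_a(s)\big),\qquad G_a(s):=\sum_{k\ge1}\frac{b_ks^k}{2ak-1}.
\end{equation}
The function $G_a$ is increasing, $G_a(0)=0$, and $G_a(1)>\sum_{k\ge1}b_k/(2k-1)=1$. So there is a unique $\tau=\tau(a)\in(0,1)$ with
\begin{equation}\label{eq:tau}
G_a(\tau)=1,
\end{equation}
and $\tau(a)$ is smooth and strictly increasing in $a$. In \eqref{eq:solution}, $u\ge0$ forces $s\le\tau<1$, so $\theta$ never reaches $\pi/2$. Therefore \eqref{eq:solution} holds for all $u\ge0$, the map $u\mapsto s$ is a decreasing bijection from $[0,\infty)$ onto $(0,\tau]$, and $A,B>0$.

The inversion formula for distribution functions, Fubini's theorem and \eqref{eq:polar} now give
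\begin{align*}
\PP\{L>0\}-\PP\{L<0\}&=\frac2\pi\int_0^\infty\frac{\Im\varphi(t)}{t}\,dt=\frac{2a}\pi\int_0^\infty\frac{\Im\Phi(v)}{v}\,dv\\
&=\frac{2a}\pi\int_0^\infty B(u)\,du=\frac2\pi\,\theta(0).
\end{align*}
By symmetry, the paths that visit $0$ contribute nothing to the left-hand side. On all other paths $L>0$ almost surely. We have thus proved the following result.

\begin{theorem}\label{thm:escape}
Let $\frac34<p<1$, and let $\tau$ be given by \eqref{eq:tau}. For every $q$,
\[
\PP\{S_n\ne0\text{ for all }n\ge1\}=\frac2\pi\arcsin\sqrt\tau .
\]
Moreover, $\PP\{L<0\}=\frac12-\frac1\pi\arcsin\sqrt\tau$.
\end{theorem}

In the tree model, the second quantity is the limiting error probability of the majority rule for broadcasting on random recursive trees, studied in \cite{ADLV}, when bits are flipped with probability $1-p<\frac14$.

\subsection{Slope and curvature of the density at the origin}

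Fourier inversion and the substitution $t=v^a$ give
\[
f'(0)=\frac a\pi\int_0^\infty v^{2a-1}\Im\Phi(v)\,dv,\qquad
f''(0)=-\frac a\pi\int_0^\infty v^{3a-1}\Re\Phi(v)\,dv .
\]
We insert $v^{-c}=\Gamma(c)^{-1}\int_0^\infty u^{c-1}e^{-uv}du$, with $c=2-2a$ and $c=3-3a$, respectively. Fubini's theorem applies by \eqref{eq:decay}, and we get
\begin{align}
f'(0)&=\frac{a}{\pi\Gamma(2-2a)}\int_0^\infty u^{1-2a}\big(-B'(u)\big)\,du,\label{eq:slope}\\
f''(0)&=-\frac{a}{\pi\Gamma(3-3a)}\int_0^\infty u^{2-3a}A''(u)\,du .\label{eq:curv0}
\end{align}
Since $-B'=(1+a)AB>0$, we see that $f'(0)>0$. Next, $-A'=s^{1/a}(1-(1+a)s)$ by \eqref{eq:ode}, and the derivative of this expression with respect to $s$ is $a^{-1}s^{1/a-1}(1-(1+a)^2s)$. Changing variables in \eqref{eq:curv0} by means of \eqref{eq:solution} yields
\begin{equation}\label{eq:curv}
f''(0)=\frac1{\pi\Gamma(3-3a)}\int_0^\tau\sqrt s\,\big(1-G_a(s)\big)^{2-3a}\big((1+a)^2s-1\big)\,ds .
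\end{equation}

We show that this expression changes sign exactly once as $a$ varies. Put
\[
\omega_k:=\frac{b_k\tau^k}{2ak-1},\qquad w_a(z):=1-G_a(\tau z)=\sum_{k\ge1}\omega_k(1-z^k),
\]
where $\sum_{k\ge1}\omega_k=1$. Let $m(a)$ be the mean of the probability density on $(0,1)$ proportional to $\sqrt z\,w_a(z)^{2-3a}$. By \eqref{eq:curv}, $f''(0)$ has the sign of $\kappa(a)-1$, where
\[
\kappa(a):=(1+a)^2\,\tau(a)\,m(a)
\]
is continuous in $a$. The density proportional to $\sqrt z$ has mean $\frac35$, and $w_a$ is decreasing. Hence $m(a)\le\frac35$ for $a\le\frac23$, and $m(a)\ge\frac35$ for $a\ge\frac23$. We distinguish three ranges.

\paragraph{The range $a\le\frac23$.}
The first three terms of $G_{2/3}(\frac35)$ are $0.9$, $0.081$ and $0.0225$, and their sum exceeds $1$. Thus $\tau(a)\le\tau(\frac23)<\frac35$, and $\kappa(a)<\frac{25}9\cdot\frac35\cdot\frac35=1$.

\paragraph{The range $a\ge0.67$.}
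The first five terms of $G_{0.67}(0.598)$ are smaller than $0.8795$, $0.0799$, $0.0222$, $0.0081$ and $0.0034$. The ratio of consecutive terms is smaller than $0.598$. Hence
\[
G_{0.67}(0.598)<0.9897+\frac{0.0034}{0.402}<1 .
\]
Thus $\tau(a)>0.598$, and $\kappa(a)>1.67^2\cdot0.598\cdot0.6>1$.

\paragraph{The range $\frac23\le a\le0.67$.}
We claim that $m(a)$ is nondecreasing here, so that $\kappa$ is strictly increasing. We have
\[
\frac{\partial}{\partial z}\log w_a(z)^{2-3a}=(3a-2)\,\varrho_a(z),\qquad
\varrho_a(z):=\frac{\sum_kk\omega_kz^{k-1}}{\sum_k\omega_k(1-z^k)}>0 .
\]
It suffices to show that $(3a-2)\varrho_a(z)$ is nondecreasing in $a$ for each $z$. Indeed, for $a<a'$ the ratio of the density for $a'$ to the density for $a$ is then nondecreasing in $z$, which orders the means.

In this range $2ak-1\ge k/3$. Let $\eta:=\tau'(a)/\tau(a)$. Differentiating $\sum\omega_k=1$ gives
\[
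\eta\sum_kk\omega_k=\sum_k\omega_k\frac{2k}{2ak-1}\le6,
\]
so $0<\eta\le6$. Consequently
\[
-6\le\frac{\partial}{\partial a}\log\omega_k=k\eta-\frac{2k}{2ak-1}\le6k .
\]
The logarithmic $a$-derivative of the numerator of $\varrho_a(z)$ is therefore at least $-6$. That of the denominator is at most $6\sum k^2\omega_k$, because $1-z\le1-z^k\le k(1-z)$. From $\omega_1\le1$ we get $\tau\le2(2a-1)\le0.68$, and from $b_k\le\frac12$ we get $k\omega_k\le\frac32\tau^k$. So $\sum k^2\omega_k\le\frac32\tau/(1-\tau)^2<10$. Altogether $\partial_a\log\varrho_a(z)\ge-66$, and
\[
\frac{\partial}{\partial a}\big((3a-2)\varrho_a(z)\big)\ge(3-0.01\cdot66)\,\varrho_a(z)>0 .
\]
This proves the claim. The three ranges together give the next theorem.

\begin{theorem}\label{thm:curvature}
For all $a\in(\frac12,1)$ we have $f'(0)>0$, and $f''(0)$ is given by \eqref{eq:curv}. The equation
\[
\int_0^{\tau(a)}\sqrt s\,\big(1-G_a(s)\big)^{2-3a}\big((1+a)^2s-1\big)\,ds=0
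\]
has exactly one root $a_c$ in $(\frac12,1)$, and $\frac23<a_c<0.67$. We have $f''(0)<0$ for $a<a_c$ and $f''(0)>0$ for $a>a_c$.
\end{theorem}

From now on $p_c:=(1+a_c)/2$, so that $\frac56<p_c<0.835$.

\section{Walk with a random first step}

The density of $L_q$ is $f_q(x)=qf(x)+(1-q)f(-x)$. By a mode we mean a local maximum of $f_q$. We study $f_q$ through the distributions at finite times.

\subsection{Differences of the distribution}

Let $P_n(k):=\PP\{S_n=k\}$ for the walk with $S_1=1$. For all $k\equiv n+1\pmod2$,
\begin{equation}\label{eq:recP}
P_{n+1}(k)=\alpha_n(k-1)P_n(k-1)+\beta_n(k+1)P_n(k+1).
\end{equation}
All sequences below are indexed by integers of a fixed parity, which we do not repeat. Since $\alpha_n$ and $\beta_n$ are affine with opposite slopes, the differences $D_n(k):=P_n(k+1)-P_n(k-1)$ satisfy
\begin{equation}\label{eq:recD}
D_{n+1}(k)=\alpha_n(k-2)D_n(k-1)+\beta_n(k+2)D_n(k+1).
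\end{equation}
The reflected sequence $\widetilde D_n(k):=D_n(-k)$ satisfies \eqref{eq:recD} as well. For $1\le k\le n$ the coefficient $\alpha_n(k-2)$ is positive. The coefficient $\beta_n(k+2)$ is positive for $1\le k\le n-2$, but may be negative for $k=n$. At the boundary,
\begin{equation}\label{eq:edge}
D_n(n+1)=-p^{n-1},\qquad\widetilde D_n(n+1)=0 .
\end{equation}
For odd $n$, the symmetry after a visit to $0$ shows that $\widetilde D_n(0)=P_n(1)-P_n(-1)$ is the probability of being at $1$ without having visited $0$. This probability is positive. Induction with \eqref{eq:recD} and \eqref{eq:edge} then gives
\begin{equation}\label{eq:positive}
\widetilde D_n(k)>0\qquad\text{for }0\le k\le n-1 .
\end{equation}

\paragraph{Passing to the limit.}
Two facts will be used. First, for smooth $g$ with compact support, summation by parts and weak convergence give
\begin{equation}\label{eq:transfer}
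\frac{n^a}2\sum_kD_n(k)\,g(k/n^a)\longrightarrow\int g(x)f'(x)\,dx .
\end{equation}
So if a linear combination of $f'(x)$ and $f'(-x)$ is positive at some point, then for all large $n$ the same combination of $D_n(k)$ and $\widetilde D_n(k)$ is positive for some $k$ with $k/n^a$ in any prescribed neighbourhood of that point. The analogue of \eqref{eq:transfer} holds for $h$.

Second, suppose that lattice laws with mesh tending to zero converge weakly to a law with continuous density $g$, and that their weights are log-concave on a fixed open interval. Then $g$ is log-concave on that interval. Indeed, sums over a fixed number of consecutive lattice points again form a log-concave sequence. Hence $x\mapsto\int_x^{x+\delta}g$ is log-concave, and we may let $\delta\to0$.

\paragraph{An identity.}
Both \eqref{eq:recP} and \eqref{eq:recD} have the form $z^+(k)=\lambda z(k-1)+\mu z(k+1)$, where $\lambda$ increases and $\mu$ decreases by $\delta=a/n$ when $k$ increases by $2$. Write $z_1,\dots,z_4$ for $z(k-3),z(k-1),z(k+1),z(k+3)$. Expanding both sides shows that
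\begin{equation}\label{eq:turan}
\begin{split}
z^+(k)^2-z^+(k-2)z^+(k+2)={}&\delta^2(z_2-z_3)^2+(\lambda^2-\delta^2)(z_2^2-z_1z_3)\\
&+(\mu^2-\delta^2)(z_3^2-z_2z_4)\\
&+(\lambda-\delta)(\mu-\delta)(z_2z_3-z_1z_4).
\end{split}
\end{equation}

\paragraph{The negative half-line.}
Let $H_n(k):=\PP\{S_n=k\mid S_2=0\}$ for $n\ge2$. This sequence is symmetric, is positive exactly for $|k|\le n-2$, and satisfies \eqref{eq:recP}. If $k-2$, $k$ and $k+2$ lie in the support of $H_{n+1}$, then $|k|\le n-3$. So $\lambda-\delta=\alpha_n(k-3)$ and $\mu-\delta=\beta_n(k+3)$ are positive. By \eqref{eq:turan} and induction every $H_n$ is log-concave. Hence $h$ is symmetric and log-concave. Being analytic, it is positive everywhere. Also $h'(-x)>0$ for $x>0$, since otherwise $h$ would be constant on $[-x,x]$.

The sequence $E_n(k):=H_n(k-1)-H_n(k+1)$ satisfies \eqref{eq:recD}. It vanishes at $k=n+1$ and, for odd $n$, at $k=0$. Moreover $\widetilde D_2(1)=1-p=(1-p)E_2(1)$. The induction that gave \eqref{eq:positive} therefore also gives $\widetilde D_n(k)\ge(1-p)E_n(k)$ for all $k\ge0$. By \eqref{eq:transfer},
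\[
f'(-x)\ge(1-p)h'(-x)>0\qquad\text{for }x>0 .
\]
Together with Theorem~\ref{thm:curvature} this yields the following.

\begin{theorem}\label{thm:left}
For all $a\in(\frac12,1)$ we have $f'(x)>0$ for $x\le0$.
\end{theorem}

\subsection{Number of modes}

By Theorems~\ref{thm:entire} and \ref{thm:left}, the ratio
\[
R(x):=\frac{f'(x)}{f'(-x)},\qquad x\ge0,
\]
is real analytic. It satisfies $R(0)=1$ and $R'(0)=2f''(0)/f'(0)$. It also takes negative values, because the density $f$ must decrease somewhere. The number of modes of every $f_q$ can be read off from $R$, so we first determine the shape of $R$.

By \eqref{eq:positive} we may define $R_n(k):=D_n(k)/\widetilde D_n(k)$ for $0\le k\le n-1$. Let $\mathcal R_n$ be the sequence formed by the number $1$ followed by the values $R_n(k)$, $1\le k\le n-1$, in order of increasing $k$. Note that $R_n(0)=1$ for odd $n$. We claim that $\mathcal R_n$ is unimodal, that is, first nondecreasing and then nonincreasing, where either part may be trivial.

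We start from $\mathcal R_1=(1)$. For $1\le k\le n-2$, equation \eqref{eq:recD} shows that $R_{n+1}(k)$ is a weighted mean of $R_n(k-1)$ and $R_n(k+1)$, with positive weights. For $k=n$, equation \eqref{eq:edge} gives
\begin{equation}\label{eq:last}
R_{n+1}(n)=R_n(n-1)-\beta_n(n+2)\,\frac{p^{n-1}}{\widetilde D_{n+1}(n)} .
\end{equation}
So $\mathcal R_{n+1}$ arises from $\mathcal R_n$ in three steps: we insert intermediate values between neighbours, append the value \eqref{eq:last}, and delete the old entries other than the initial $1$. Insertion and deletion preserve both monotonicity and unimodality.

As long as $n\le2a/(1-a)$ we have $\beta_n(n+2)\le0$. The appended value is then at least the last entry, and the sequence stays nondecreasing. For all larger $n$ the appended value is smaller than the last entry, and the sequence stays unimodal. This proves the claim.

Consequently, for no real $c$ does $D_n(k)-c\widetilde D_n(k)$, $1\le k\le n-1$, contain the sign pattern $+,-,+$. By \eqref{eq:transfer}, neither does $R(x)-c$ on $(0,\infty)$. Since $R$ is analytic, starts at $1$ and takes negative values, exactly one of the following holds:
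\begin{itemize}
\item[(I)] $R$ is strictly decreasing on $[0,\infty)$;
\item[(II)] there is an $x_0\in(0,\infty)$ such that $R$ is strictly increasing on $[0,x_0]$ and strictly decreasing on $[x_0,\infty)$.
\end{itemize}
By Theorem~\ref{thm:curvature}, case (I) holds for $a<a_c$ and case (II) for $a>a_c$.

By symmetry it is enough to consider $q\ge\frac12$. Put $c:=(1-q)/q\in[0,1]$. For $x>0$,
\[
f_q'(x)=qf'(-x)\big(R(x)-c\big),\qquad f_q'(-x)=qf'(-x)\big(1-cR(x)\big).
\]
In case (I), $f_q'$ is positive on the negative half-line. On the positive half-line it is either negative throughout or changes sign once, from $+$ to $-$. So $f_q$ is unimodal. Weak limits of unimodal laws are unimodal \cite{DJ}, and the law of $L_q$ is continuous in $a$. Hence $f_q$ is unimodal for $a=a_c$ as well.

In case (II), $f_q'$ changes sign exactly once on the positive half-line, from $+$ to $-$. If $cR(x_0)\le1$, then $f_q'\ge0$ on the negative half-line, and there is one mode. If $cR(x_0)>1$, then the set $\{x>0:cR(x)>1\}$ is a non-empty bounded interval. On the negative half-line $f_q'$ is negative precisely on the mirror image of this interval, and there are exactly two modes. Finally, $cR(x_0)>1$ is equivalent to $q<R(x_0)/(1+R(x_0))$, and $1<R(x_0)<\infty$. We arrive at our main result.

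\begin{theorem}\label{thm:modes}
Let $\frac34<p<1$ and $0\le q\le1$.
\begin{itemize}
\item[(i)] If $p\le p_c$, then the law of $L_q$ is unimodal for every $q$.
\item[(ii)] If $p>p_c$, put $R^*:=\max_{x\ge0}f'(x)/f'(-x)$ and $q^*:=R^*/(1+R^*)$. Then $\frac12<q^*<1$. The density of $L_q$ has exactly two modes if $1-q^*<q<q^*$, and exactly one mode otherwise.
\end{itemize}
\end{theorem}

The case $q=1$ is the unimodality theorem of \cite{GLRS}.

\subsection{Log-concavity for the symmetric walk}

Let $Q_n(k):=\frac12(P_n(k)+P_n(-k))$ be the distribution of the walk with $q=\frac12$, and put
\[
Z_n(k):=Q_n(k-1)-Q_n(k+1)=\tfrac12\big(\widetilde D_n(k)-D_n(k)\big).
\]
This sequence satisfies \eqref{eq:recD}, vanishes at $k=0$ for odd $n$, and has $Z_n(n+1)>0$. For $1\le k\le n-1$ it has the sign of $1-R_n(k)$. The sequence $\mathcal R_n$ is unimodal and starts with $1$, so it stays below $1$ once it has dropped below $1$. Hence
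\[
\{k\ge1:Z_n(k)>0\}=\{k_n,k_n+2,\dots,n+1\}
\]
for some $k_n\ge1$. We call this set the flank, and we shall prove that $Z_n$ is log-concave on it. Identity \eqref{eq:turan} will do this once its coefficients are nonnegative at the boundary. So we first show that the flank is a single point at earlier times.

\paragraph{Early times.}
For $n\ge2$ let $r_n:=Q_n(n-2)/Q_n(n)$. From \eqref{eq:recP},
\[
r_2=\frac{2(1-a)}{1+a}<1,\qquad r_{n+1}=\Big(1-\frac a{np}\Big)r_n+\frac{1-p}p .
\]
Let $d:=(1-a)/(1+3a)$, so that $d(1+a/p)=(1-p)/p$. We have
\[
r_3=\frac{(1-a)(3+a)}{(1+a)^2}\le4d,
\]
since this inequality reduces to $(1-a)^2\ge0$. If $r_n\le d(n+1)$, then
\[
r_{n+1}\le d(n+1)-\frac{da}p+\frac{1-p}p=d(n+2).
\]
Thus $r_n\le d(n+1)$ for all $n\ge3$. In particular $r_n\le1$, that is,
\begin{equation}\label{eq:early}
Z_n(n-1)\le0\qquad\text{for }2\le n<\frac{4a}{1-a}.
\end{equation}

\paragraph{The induction.}
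For $n=1$ the flank is a single point. Assume that $Z_n$ is log-concave on its flank. Let $k-2$, $k$ and $k+2$ belong to the flank of $Z_{n+1}$, so that $3\le k\le n$. We use \eqref{eq:turan} with $z=Z_n$.

The positive number $Z_{n+1}(k-2)$ is a combination of $z_1$ and $z_2$ with positive coefficients. So $z_1>0$ or $z_2>0$. By the form of the flank it follows that $z_2>0$, $z_3>0$ and $z_4\ge0$. As $k-1\le n-1$, we also get $Z_n(n-1)>0$. Hence $n\ge4a/(1-a)$ by \eqref{eq:early}, and
\[
\mu-\delta=\beta_n(k+4)\ge\beta_n(n+4)\ge0,\qquad\lambda-\delta=\alpha_n(k-4)>0 .
\]
Next, $z_3^2\ge z_2z_4$, by the induction hypothesis or because $z_4=0$. The inequalities $z_2^2\ge z_1z_3$ and $z_2z_3\ge z_1z_4$ are trivial if $z_1\le0$. If $z_1>0$, they follow from the induction hypothesis. So all terms on the right of \eqref{eq:turan} are nonnegative, and $Z_{n+1}$ is log-concave on its flank.

\paragraph{The limit.}
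Tail sums of a log-concave sequence are log-concave. Since $Q_n(j)=\sum_{k>j}Z_n(k)$, the sequence $Q_n(j)$ is log-concave for $j\ge k_n-1$.

Now let $p\le p_c$. By Theorem~\ref{thm:modes} the even analytic function $f_{1/2}$ is unimodal. So $f_{1/2}'<0$ on $(0,\infty)$, except at isolated points. By \eqref{eq:transfer} this forces $k_n/n^a\to0$. Hence $f_{1/2}$ is log-concave on $(\delta,\infty)$ for every $\delta>0$, and thus on $[0,\infty)$. An even function that is nonincreasing and log-concave on $[0,\infty)$ is log-concave on the whole line. For $p>p_c$, on the other hand, $f_{1/2}$ has two modes and cannot be log-concave. This completes the proof of our last theorem.

\begin{theorem}\label{thm:logconcave}
For the symmetric elephant random walk with $\frac34<p<1$ the following are equivalent:
\begin{itemize}
\item[(i)] the limit law is log-concave;
\item[(ii)] the limit law is unimodal;
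\item[(iii)] $p\le p_c$.
\end{itemize}
\end{theorem}

\end{document}
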